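\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[margin=1.1in]{geometry}

\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\fwer}{\textsc{fwer}}
\newcommand{\one}{\mathbf{1}}

\title{How far can we step up without knowing the correlation?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Step-up procedures reject more hypotheses than their step-down counterparts, but their justification usually rests on the Simes inequality. For two-sided normal tests with an arbitrary correlation matrix, that inequality is an open problem. In this paper, we prove a different inequality, which holds for every correlation, every level and every number of tests. It shows that Bonferroni's test at level $\alpha$ can be merged at no cost with tests, such as those of R\"uger and Hommel, that have level $\alpha/2$ under arbitrary dependence. Two results on the familywise error rate follow. First, the truncated Hochberg procedure is valid for every truncation fraction up to $1/2$. Second, so is a new method, the {\bf H}olm {\bf A}ssisted {\bf S}tep-up {\bf T}est (HAST), which contains Holm's procedure and agrees with Hochberg's whenever the latter retains at least two hypotheses. All the results extend to $\chi^2$ tests, and to $t$ and $F$ tests with a common variance estimate. We do not settle the unmodified Hochberg procedure, and we show that the dependence property used here is insufficient for it.

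\section{Introduction}\label{sec:intro}

A study with several endpoints, doses or contrasts produces test statistics that are correlated. The correlations can have either sign and are often unknown. In this paper, we ask which step-up procedures can be used in this situation without any correction for dependence. We consider $m$ null hypotheses $H_1,\ldots,H_m$, with p-values $p_1,\ldots,p_m$ and ordered values $p_{(1)}\le\cdots\le p_{(m)}$.

\subsection{Model and Error Rates}\label{sec:model}

Suppose that $n$ of the hypotheses are true, and label them $H_1,\ldots,H_n$. Their ordered p-values are written $q_{(1)}\le\cdots\le q_{(n)}$. The familywise error rate (\fwer) is the probability of rejecting at least one of them. A procedure is valid at level $\alpha\in(0,1)$ if $\fwer\le\alpha$, whichever hypotheses are true. Nothing is assumed about the p-values of the false hypotheses.

For the true hypotheses, we assume that the test statistics can be represented as
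\begin{equation}\label{model}
X_i=\frac{\|\Pi_iZ\|}{S},\qquad i=1,\ldots,n.
\end{equation}
Here $Z\sim N(0,I_d)$, and $\Pi_1,\ldots,\Pi_n$ are arbitrary nonzero orthogonal projections. Either $S=1$, or $\nu S^2\sim\chi^2_\nu$ independently of $Z$. The p-value is $p_i=1-F_i(X_i)$, where $F_i$ is the distribution function of $X_i$.

With projections of rank one and $S=1$, Model (\ref{model}) describes two-sided normal tests with any correlation matrix, singular or not. Higher ranks give $\chi^2$ tests. With a random $S$, it covers any collection of two-sided $t$ tests and $F$ tests of linear hypotheses in a normal linear model.

\subsection{Revisit Hochberg's Procedure}\label{sec:hochberg}

Given constants $d(1)\ge\cdots\ge d(m)$, a step-up procedure rejects the hypotheses with the $R$ smallest p-values, where
\begin{equation}\label{eq:stepup}
R=\max\{k: p_{(k)}\le d(m-k+1)\},\qquad \max\emptyset=0.
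\end{equation}
Hochberg (1988) takes $d(j)=\alpha/j$. Holm (1979) uses the same constants, but starts from $p_{(1)}$ and stops at the first failure. The truncated Hochberg procedure of Dmitrienko, Tamhane and Wiens (2008) takes
\begin{equation}\label{eq:trunc}
d(j)=\frac{\gamma\alpha}{j}+\frac{(1-\gamma)\alpha}{m},
\end{equation}
where $\gamma\in[0,1]$ is the truncation fraction. It is a standard tool in clinical trials with several families of hypotheses.

Holm's procedure is always valid. The two step-up procedures are justified by the inequality of Simes (1986),
\[
P(q_{(k)}\le k\alpha/n\ \text{for some }k)\le\alpha.
\]
This holds under multivariate total positivity (Sarkar, 1998) and under positive regression dependence (Benjamini and Yekutieli, 2001). For two-sided normal tests, it holds when $n=2$ (Samuel-Cahn, 1996). When $n\ge3$, those dependence conditions restrict the correlation matrix; see Karlin and Rinott (1981) and Zhang (2026). Such restrictions are not always an artifact of the proofs. Dobriban (2026) showed that the Benjamini--Hochberg procedure can exceed its nominal false discovery rate for correlated two-sided normal tests.

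The closest work is Zhang (2026). For two-sided normal tests with arbitrary correlation, that paper proves the Simes inequality when $\alpha$ is below an unspecified cutoff depending on $n$. It also gives a computer-assisted proof for $n=3$ and $\alpha$ close to $0.05$, and treats sparse and block correlation matrices for large $n$. To our knowledge, the validity of (\ref{eq:trunc}) for all $m$ and all correlations has not been established for any $\gamma>0$.

\subsection{Corrections for Dependence}\label{sec:arbitrary}

Without any assumption on the dependence, one has, for $0<c_1\le\cdots\le c_n$,
\begin{equation}\label{eq:hommel}
P(q_{(k)}\le c_k\ \text{for some }k)\le nc_1+n\sum_{k=2}^n\frac{c_k-c_{k-1}}{k};
\end{equation}
see Hommel (1983) and Lehmann and Romano (2005). Romano and Shaikh (2006) use this bound to rescale step-up procedures. It roughly halves Hochberg's constants, so the rescaled procedure can miss a hypothesis that Bonferroni's rejects. Indeed, the choice $c_1=\alpha/n$ leaves nothing for the sum in (\ref{eq:hommel}).

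Normality does give some room. The inequality of \v{S}id\'ak (1967) slightly enlarges Holm's constants (Holland and Copenhaver, 1987), and Ramdas (2026) uses the Gaussian correlation inequality to bound capped sums of convex scores. These arguments work with convex sets, whereas the acceptance region of a step-up test is generally not convex.

\subsection{HAST}\label{sec:hast}

Our main finding is that, under Model (\ref{model}), \emph{the second term of (\ref{eq:hommel}) can be deleted whenever it is at most half of the first}.

To see where the room comes from, let $a$ be the number of null p-values at or below $\alpha/n$. Bonferroni's test has size
\[
P(a\ge1)=\alpha-E(a-1)_+.
\]
A step-up test adds the outcomes in which several p-values are moderately small and none is very small. We show that when moderately small p-values often occur together, very small ones must do so as well. The term $E(a-1)_+$ then pays for the added outcomes.

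This argument covers all of Hochberg's comparisons except those of the two largest p-values. HAST makes those two comparisons in the step-down direction. A second inequality of the same kind handles (\ref{eq:trunc}).

\subsection{Algorithm}\label{sec:algorithm}

\begin{algorithm}[H]
\caption{HAST.\label{alg:hast}}
\begin{algorithmic}[1]
\State Sort the p-values, breaking ties arbitrarily.
\State Compute $R$ from (\ref{eq:stepup}) with $d(j)=\alpha/\max(j,3)$.
\State While $R<m$ and $p_{(R+1)}\le\alpha/(m-R)$, increase $R$ by one.
\State Reject the hypotheses with the $R$ smallest p-values.
\end{algorithmic}
\end{algorithm}

\begin{remark}
Algorithm \ref{alg:hast} needs only the p-values and $\alpha$. After the sorting, it takes $O(m)$ operations.
\end{remark}

Section \ref{sec:main} states the results, Section \ref{sec:numerical} compares the procedures on a small example, and Section \ref{sec:conclusion} lists what is not covered. The proofs are in Section \ref{sec:app}.

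\section{Main Result}\label{sec:main}

\subsection{A Weak Form of Positive Dependence}

We say that $p_1,\ldots,p_n$ satisfy \emph{Condition (O)} if each is uniform on $(0,1)$ and the following holds. For every $i$ and all nondecreasing functions $g_l:[0,1]\to[0,1]$, the function
\begin{equation}\label{eq:O}
u\mapsto E\Big[\prod_{l\ne i}g_l(p_l)\ \Big|\ p_i=u\Big]
\end{equation}
has a nondecreasing version. Positive regression dependence requires this for all nondecreasing functions of the other p-values. Condition (O) requires it only for products, that is, for mixtures of orthant indicators.

\begin{theorem}\label{thm:O}
Under Model (\ref{model}), the null p-values satisfy Condition (O).
\end{theorem}

For two-sided normal tests, this is the consequence of Anderson's (1955) theorem on which \v{S}id\'ak (1967) based his inequality. We include a proof in order to cover the whole model. The remaining theorems use Condition (O) alone.

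\subsection{Enlarging Bonferroni's Test}

\begin{theorem}\label{thm:main}
Assume that $p_1,\ldots,p_n$ satisfy Condition (O).
\begin{enumerate}
\item[(a)] Let $t_i\in(0,1)$, and let $h_i:[0,1]\to[0,1]$ be nonincreasing, with
\[
h_i=1\ \text{on }[0,t_i],\qquad h_i\le\tfrac12\ \text{on }(t_i,1],\qquad \int_{t_i}^1h_i(u)\,du\le\frac{t_i}{2}.
\]
Then
\[
P\Big(\sum_{i=1}^nh_i(p_i)\ge1\Big)\le\sum_{i=1}^nt_i.
\]
\item[(b)] Let $0<c_1\le\cdots\le c_n<1$ satisfy
\begin{equation}\label{eq:criterion}
\sum_{k=2}^n\frac{c_k-c_{k-1}}{k}\le\frac{c_1}{2}.
\end{equation}
Then $P(q_{(k)}\le c_k\ \text{for some }k)\le nc_1$.
\item[(c)] The factor $1/2$ in (\ref{eq:criterion}), and hence the one in the integral condition of (a), cannot be increased, even for independent p-values.
\end{enumerate}
\end{theorem}

The bound in (a) is the Bonferroni bound for the smaller event that $p_i\le t_i$ for some $i$. Markov's inequality would lose a factor of up to $3/2$.

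As an application, take any nonincreasing $h\ge0$ with $n\int_0^1h\le\alpha/2$. The test that rejects when $\sum_ih(p_i)\ge1$ has level $\alpha/2$ under arbitrary dependence. This class includes the tests of R\"uger (1978) and Hommel (1983), and is studied by Vovk, Wang and Wang (2022). Since $uh(u)\le\alpha/(2n)$, we have $h\le1/2$ on $(\alpha/n,1]$. Part (a) therefore shows that the union of this test with Bonferroni's test at level $\alpha$ still has level $\alpha$.

\subsection{Control of the Familywise Error Rate}

\begin{theorem}\label{thm:hast}
If the null p-values satisfy Condition (O), then HAST has $\fwer\le\alpha$ for every $m$ and every $\alpha\in(0,1)$. Its rejection set contains Holm's and is contained in Hochberg's. It equals Hochberg's whenever that set has at most $m-2$ elements.
\end{theorem}

For $\gamma=1/2$, the constants (\ref{eq:trunc}) do not always satisfy (\ref{eq:criterion}). The next theorem needs an additional argument.

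\begin{theorem}\label{thm:trunc}
Let $0\le\gamma\le1/2$ and $\alpha\in(0,1)$. If the null p-values satisfy Condition (O), then the truncated Hochberg procedure has
\[
\fwer\le\alpha\max\Big\{\gamma+(1-\gamma)\frac nm,\ 2\gamma\Big\}\le\alpha.
\]
In particular, this holds under Model (\ref{model}).
\end{theorem}

\begin{remark}
Gatekeeping procedures pass the unused part of $\alpha$ to a later family. They normally rely on the bound $\alpha\{\gamma+(1-\gamma)n/m\}$, which follows from the Simes inequality. Theorem \ref{thm:trunc} gives that bound when $n/m\ge\gamma/(1-\gamma)$, and the weaker bound $2\gamma\alpha$ otherwise. Our bound is strictly below $\alpha$ whenever $\gamma<1/2$ and $n<m$.
\end{remark}

Some modification of Hochberg's procedure is unavoidable under Condition (O).

\begin{theorem}\label{thm:limit}
For every $\alpha\in(0,3/16]$, there are three exchangeable null p-values that satisfy Condition (O) and for which Hochberg's procedure has $\fwer=19\alpha/18$.
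\end{theorem}

We construct this example directly, and make no claim that it arises from Model (\ref{model}). It shows that a proof for $\gamma=1$ must use a further property of the normal distribution.

\section{Numerical Illustration}\label{sec:numerical}

Table \ref{tab:constants} lists the step-up constants for $m=6$ and $\alpha=0.05$. The rescaled procedure divides Hochberg's constants by $2.025$, the factor required by (\ref{eq:hommel}).

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|c|c|c|}
\hline
 & $p_{(1)}$ & $p_{(2)}$ & $p_{(3)}$ & $p_{(4)}$ & $p_{(5)}$ & $p_{(6)}$\\
\hline
Hochberg & .0083 & .0100 & .0125 & .0167 & .0250 & .0500\\
\hline
Rescaled Hochberg & .0041 & .0049 & .0062 & .0082 & .0123 & .0247\\
\hline
Truncated, $\gamma=1/2$ & .0083 & .0092 & .0104 & .0125 & .0167 & .0292\\
\hline
HAST, Step 2 & .0083 & .0100 & .0125 & .0167 & .0167 & .0167\\
\hline
\end{tabular}
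\caption{The constant with which each ordered p-value is compared.}\label{tab:constants}
\end{table}

Consider two artificial sets of p-values,
\[
(.009,\,.011,\,.012,\,.015,\,.022,\,.300)\quad\text{and}\quad(.010,\,.014,\,.018,\,.021,\,.026,\,.028).
\]
Holm's procedure, its \v{S}id\'ak version and the rescaled procedure reject nothing in either set. In the first set, HAST rejects five hypotheses, as does Hochberg's procedure, and the truncated procedure rejects none. In the second, the truncated procedure rejects all six and HAST rejects none. Neither of our two procedures contains the other, so the choice between them should be made before the data are seen.

\section{Conclusion}\label{sec:conclusion}

We have shown that, in the normal model, much of Hochberg's step-up procedure needs no assumption on the correlation. The guarantees (i) hold for every number of hypotheses and every level, (ii) keep Bonferroni's threshold intact, and (iii) apply equally to normal, $\chi^2$, $t$ and $F$ tests.

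We have not proved the Simes inequality, nor the validity of (\ref{eq:trunc}) for $\gamma>1/2$. Model (\ref{model}) also excludes $t$ statistics that use a separate variance estimate for each endpoint. We do not know whether these satisfy Condition (O).

\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt\parsep=2pt}
\small
\item Anderson, T. W. (1955). The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities. \emph{Proc. Amer. Math. Soc.} 6, 170--176.
\item Benjamini, Y. and Yekutieli, D. (2001). The control of the false discovery rate in multiple testing under dependency. \emph{Ann. Statist.} 29, 1165--1188.
\item Dmitrienko, A., Tamhane, A. C. and Wiens, B. L. (2008). General multistage gatekeeping procedures. \emph{Biom. J.} 50, 667--677.
\item Dobriban, E. (2026). The Benjamini--Hochberg procedure can fail to control the FDR for correlated two-sided Gaussian tests. arXiv:2607.12208.
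\item Hochberg, Y. (1988). A sharper Bonferroni procedure for multiple tests of significance. \emph{Biometrika} 75, 800--802.
\item Holland, B. S. and Copenhaver, M. D. (1987). An improved sequentially rejective Bonferroni test procedure. \emph{Biometrics} 43, 417--423.
\item Holm, S. (1979). A simple sequentially rejective multiple test procedure. \emph{Scand. J. Statist.} 6, 65--70.
\item Hommel, G. (1983). Tests of the overall hypothesis for arbitrary dependence structures. \emph{Biom. J.} 25, 423--430.
\item Karlin, S. and Rinott, Y. (1981). Total positivity properties of absolute value multinormal variables with applications to confidence interval estimates and related probabilistic inequalities. \emph{Ann. Statist.} 9, 1035--1049.
\item Lehmann, E. L. and Romano, J. P. (2005). Generalizations of the familywise error rate. \emph{Ann. Statist.} 33, 1138--1154.
\item Pr\'ekopa, A. (1973). On logarithmic concave measures and functions. \emph{Acta Sci. Math. (Szeged)} 34, 335--343.
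\item Ramdas, A. (2026). Anchored multiple testing: a transparent use of e-closure to improve FDR procedures. arXiv:2610.11279.
\item Romano, J. P. and Shaikh, A. M. (2006). Stepup procedures for control of generalizations of the familywise error rate. \emph{Ann. Statist.} 34, 1850--1873.
\item R\"uger, B. (1978). Das maximale Signifikanzniveau des Tests ``Lehne $H_0$ ab, wenn $k$ unter $n$ gegebenen Tests zur Ablehnung f\"uhren''. \emph{Metrika} 25, 171--178.
\item Samuel-Cahn, E. (1996). Is the Simes improved Bonferroni procedure conservative? \emph{Biometrika} 83, 928--933.
\item Sarkar, S. K. (1998). Some probability inequalities for ordered MTP$_2$ random variables: a proof of the Simes conjecture. \emph{Ann. Statist.} 26, 494--504.
\item \v{S}id\'ak, Z. (1967). Rectangular confidence regions for the means of multivariate normal distributions. \emph{J. Amer. Statist. Assoc.} 62, 626--633.
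\item Simes, R. J. (1986). An improved Bonferroni procedure for multiple tests of significance. \emph{Biometrika} 73, 751--754.
\item Vovk, V., Wang, B. and Wang, R. (2022). Admissible ways of merging p-values under arbitrary dependence. \emph{Ann. Statist.} 50, 351--375.
\item Zhang, X. (2026). Exact Simes inequalities for two-sided Gaussian tests. arXiv:2611.02513.
\end{list}

\newpage
\section{Appendix}\label{sec:app}

\subsection{Proof of Theorem \ref{thm:O}}

Write $g_l(p)=\int_0^1\one\{g_l(p)>v\}\,dv$. Each event $\{g_l(p_l)>v\}$ is either trivial or an upper bound on $\|\Pi_lZ/S\|$. Thus the product in (\ref{eq:O}) is a mixture of indicators $\one\{Z/S\in C\}$, with $C$ convex and symmetric about the origin. Since $p_i$ decreases in $X_i$, it suffices to show that $P(Z/S\in C\mid X_i=r)$ is nonincreasing in $r$, for the conditional law given below.

Let $k$ be the rank of $\Pi_i$, and put $U=\Pi_iZ/\|\Pi_iZ\|$ and $W=(I-\Pi_i)Z$. The variables $U$, $W$, $\|\Pi_iZ\|$ and $S$ are independent, and $Z/S=X_iU+W/S$. When $S$ is random, its conditional density given $X_i=r$ is proportional to $s^{\nu+k-1}\exp\{-(\nu+r^2)s^2/2\}$. Hence, given $X_i=r$, the vector $Z/S$ has the law of
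\[
rU+\sigma(r)W/\xi.
\]
Here $\sigma(r)=\sqrt{\nu+r^2}$, and $\xi>0$ is independent of $(U,W)$, with $\xi^2\sim\chi^2_{\nu+k}$. When $S=1$, the same formula holds with $\sigma(r)=\xi=1$. In both cases, $\sigma(r)$ and $r/\sigma(r)$ are nondecreasing.

Condition on $U$ and $\xi$. By Pr\'ekopa (1973), integrating out some variables of a log-concave function gives a log-concave function. For fixed $\sigma$, the function $x\mapsto P(xU+\sigma W/\xi\in C)$ is therefore log-concave. It is also even, so it is nonincreasing on $[0,\infty)$.

Take $0<r<r'$ and put $\lambda=\sigma(r')/\sigma(r)\ge1$. Then $\lambda r\le r'$, and
\[
P\big(r'U+\sigma(r')W/\xi\in C\big)\le P\big(\lambda\{rU+\sigma(r)W/\xi\}\in C\big)\le P\big(rU+\sigma(r)W/\xi\in C\big).
\]
The last step uses $\lambda^{-1}C\subset C$. Averaging over $U$ and $\xi$ gives the result. \qed

\subsection{Proof of Theorem \ref{thm:main}}

Assume Condition (O). Given $t_1,\ldots,t_n\in(0,1)$, put
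\[
a=\sum_{i=1}^n\one\{p_i\le t_i\},\qquad D=E(a-1)_+.
\]
Since $\one\{a\ge1\}=a-(a-1)_+$, every event $A$ satisfies
\begin{equation}\label{eq:budget}
P(A)\le\sum_{i=1}^nt_i-D+P(A,\ a=0).
\end{equation}
We use three lemmas, which are proved after the theorem. The third is needed only for Theorem \ref{thm:trunc}.

\begin{lemma}\label{lem:compare}
Let $V$ be a product of the kind in (\ref{eq:O}), or a mixture of such products. Let $w\ge0$ vanish on $[0,t_i]$ and satisfy $\int_0^1w\le\mu t_i$. Then
\[
E[w(p_i)(1-V)]\le\mu\,E[\one\{p_i\le t_i\}(1-V)].
\]
\end{lemma}

\begin{lemma}\label{lem:mark}
Let $0\le\mu\le1$, and let $\psi_i:(t_i,1]\to[0,1]$ be nonincreasing with $\int_{t_i}^1\psi_i\le\mu t_i$. Then
\[
E\Big[\Big(\sum_{i=1}^n\psi_i(p_i)-1\Big)_+;\ a=0\Big]\le\mu D.
\]
\end{lemma}

\begin{lemma}\label{lem:pair}
Let $n\ge2$, $t_1=\cdots=t_n=t$ and $s=(n+1)t/2\le1$. Let $N$ be the number of p-values in $(t,s]$. Then
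\[
E\Big[\frac{N(N-1)}{n(n-1)};\ a=0\Big]\le\frac D2.
\]
\end{lemma}

\noindent{\bf Proof of Theorem \ref{thm:main}:} (a) Apply Lemma \ref{lem:mark} with $\psi_i=2h_i$ and $\mu=1$. If $a=0$ and $\sum_ih_i(p_i)\ge1$, then $\sum_i\psi_i(p_i)-1\ge1$. This event thus has probability at most $D$, and (\ref{eq:budget}) gives the claim.

(b) Take $t_i=c_1$. Let $h_i$ equal $1$ on $[0,c_1]$, $1/k$ on $(c_{k-1},c_k]$ for $k\ge2$, and $0$ on $(c_n,1]$. The integral condition in (a) is then (\ref{eq:criterion}). If $q_{(k)}\le c_k$, then at least $k$ of the terms $h_i(p_i)$ are at least $1/k$, so (a) applies.

(c) For two independent p-values, the probability in (b) is $2c_1-c_1^2+(c_2-c_1)^2$. It exceeds $2c_1$ as soon as $(c_2-c_1)/2>c_1/2$. \qed

\medskip
\noindent{\bf Proof of Lemma \ref{lem:compare}:} By Fubini's theorem, it is enough to treat a single product. Then $G(u)=E[1-V\mid p_i=u]$ is nonnegative and nonincreasing, and
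\[
\int_0^1wG\le\mu t_iG(t_i)\le\mu\int_0^{t_i}G.
\]
This is the claim, because $p_i$ is uniform. \qed

\medskip
\noindent{\bf Proof of Lemma \ref{lem:mark}:} Extend $\psi_i$ by the value $1$ on $[0,t_i]$, so that it is nonincreasing on $[0,1]$. Given the p-values, mark each index $i$ with probability $\psi_i(p_i)$, independently of the others. All indices with $p_i\le t_i$ are marked. Let $b$ be the number of marked indices with $p_i>t_i$.

Let $M_i$ be the number of marked indices other than $i$. Since $1/(M_i+1)=\int_0^1x^{M_i}dx$,
\[
V_i:=E\Big[\frac1{M_i+1}\ \Big|\ p_1,\ldots,p_n\Big]=\int_0^1\prod_{l\ne i}\{1-(1-x)\psi_l(p_l)\}\,dx.
\]
Each factor is nondecreasing in $p_l$ and lies in $[0,1]$. Apply Lemma \ref{lem:compare} to $V_i$, with $w(u)=\psi_i(u)\one\{u>t_i\}$. Given the p-values, the mark of $i$ is independent of $M_i$, so we obtain
\[
E\Big[\one\{i\text{ marked},\,p_i>t_i\}\frac{M_i}{M_i+1}\Big]\le\mu E\Big[\one\{p_i\le t_i\}\frac{M_i}{M_i+1}\Big].
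\]
For every marked $i$ we have $M_i+1=a+b$. Summing over $i$ gives $EY\ge0$, where
\[
Y=(\mu a-b)\Big(1-\frac1{a+b}\Big),
\]
and $Y=0$ when $a+b=0$.

If $a=0$, then $Y=-(b-1)_+$. If $a\ge1$, then, because $\mu\le1$,
\[
Y\le\mu(a-b)\Big(1-\frac1{a+b}\Big)=\mu\Big\{a-1-\frac{b(a+b-2)}{a+b}\Big\}\le\mu(a-1).
\]
The last step holds because either $b=0$ or $a+b\ge2$. Hence $E[(b-1)_+;a=0]\le\mu D$. On $\{a=0\}$, the conditional mean of $b$ given the p-values is $\sum_i\psi_i(p_i)$. Jensen's inequality finishes the proof. \qed

\medskip
\noindent{\bf Proof of Lemma \ref{lem:pair}:} Define
\[
V_i=\Big(\frac1{n-1}\sum_{l\ne i}\one\{p_l>s\}\Big)\cdot\frac12\Big(1+\prod_{l\ne i}\one\{p_l>t\}\Big).
\]
This is an average of products of the kind in (\ref{eq:O}). Apply Lemma \ref{lem:compare} with $w=\one_{(t,s]}$ and $\mu=(n-1)/2$, and sum over $i$. We get $EY\ge0$, where now
\[
Y=\sum_{i=1}^n\Big(\one\{p_i\le t\}-\frac{2}{n-1}\one\{t<p_i\le s\}\Big)(1-V_i).
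\]
Put $\theta=(a+N-1)/(n-1)$, which is at most one. Consider an index $i$ with $p_i\le s$. Then $1-V_i=\theta$ if no other p-value is at or below $t$, and $1-V_i=(1+\theta)/2\ge1/2$ otherwise. There are three cases.
\begin{itemize}
\item If $a=0$, then $Y=-2N(N-1)/(n-1)^2$.
\item If $a=1$, then $Y\le\theta-N/(n-1)=0$.
\item If $a\ge2$, then
\[
Y\le a-\frac a2(1-\theta)-\frac N{n-1}\le a-1+\theta-\frac N{n-1}=\frac{n(a-1)}{n-1}.
\]
\end{itemize}
Therefore $2E[N(N-1);a=0]/(n-1)^2\le nD/(n-1)$, which is the claim. \qed

\subsection{Proof of Theorem \ref{thm:hast}}

We first record two facts, which are also used for Theorem \ref{thm:trunc}.

Suppose that the step-up procedure (\ref{eq:stepup}) rejects exactly $k\ge1$ true hypotheses. The other $n-k$ true hypotheses are among the $m-R$ retained ones, so
\begin{equation}\label{eq:reduce}
q_{(k)}\le p_{(R)}\le d(m-R+1)\le d(n-k+1).
\end{equation}

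Next, let $L_n=\sum_{j=1}^n1/j$. For $n\ge3$, we claim that
\begin{equation}\label{eq:sn}
s_n:=\sum_{j=2}^{n-1}\frac{n}{j(j+1)(n+1-j)}=\frac{4nL_{n-1}+n^2-5n-2}{2(n+1)(n+2)}\le0.64.
\end{equation}
The closed form follows by summing
\[
\frac1{j(j+1)(n+1-j)}=\frac1{(n+1)j}-\frac1{(n+2)(j+1)}+\frac1{(n+1)(n+2)(n+1-j)}.
\]
The inequality in (\ref{eq:sn}) is equivalent to $L_{n-1}-0.07n\le2.21+1.14/n$. The left side has increments $1/n-0.07$, so it is largest at $n=15$. There it equals $L_{14}-1.05<2.202$, which proves (\ref{eq:sn}).

Now suppose that HAST rejects a true hypothesis. If this happens in Step 2, then (\ref{eq:reduce}) gives $q_{(k)}\le\alpha/\max(n-k+1,3)$ for some $k$. Otherwise, consider the first true hypothesis rejected in Step 3. Just before its rejection, all $n$ true hypotheses are retained. Hence $m-R\ge n$ at that moment, and $q_{(1)}\le\alpha/n$.

If $n\le3$, both cases imply $q_{(1)}\le\alpha/n$, which has probability at most $\alpha$. If $n\ge4$, both imply $q_{(k)}\le c_k$ for some $k$, where $c_k=\alpha/\max(n-k+1,3)$ and $c_1=\alpha/n$. Substituting $j=n-k+1$,
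\[
\sum_{k=2}^n\frac{c_k-c_{k-1}}k=\sum_{j=3}^{n-1}\frac{\alpha}{j(j+1)(n+1-j)}=c_1\Big\{s_n-\frac n{6(n-1)}\Big\}\le c_1\Big(0.64-\frac16\Big)<\frac{c_1}2.
\]
Theorem \ref{thm:main}(b) gives $\fwer\le\alpha$.

It remains to compare the rejection sets. If Holm's procedure makes $r$ rejections, then Step 3 cannot stop while $R<r$. The final $R$, if positive, satisfies $p_{(R)}\le\alpha/(m-R+1)$, so it does not exceed Hochberg's number of rejections. The constants of Step 2 equal Hochberg's at ranks up to $m-2$, which gives the last assertion. \qed

\subsection{Proof of Theorem \ref{thm:trunc}}

We may assume $n\ge1$. Put $\alpha'=\alpha\{\gamma+(1-\gamma)n/m\}$ and $\beta=\max(\alpha',2\gamma\alpha)\le\alpha$. For $1\le j\le n$, the constants (\ref{eq:trunc}) satisfy
\[
\frac\beta{2j}+\frac\beta{2n}-d(j)=\Big(\frac\beta2-\gamma\alpha\Big)\Big(\frac1j-\frac1n\Big)+\frac{\beta-\alpha'}n\ge0.
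\]
By (\ref{eq:reduce}), it suffices to prove $P(A)\le\beta$, where
\[
A=\{q_{(k)}\le c_k\text{ for some }k\},\qquad c_k=\frac\beta{2(n-k+1)}+\frac\beta{2n}.
\]
For $n\le2$ this follows from Theorem \ref{thm:main}(b), so let $n\ge3$. Take $t_i=t=c_1=\beta/n$. Then $c_n=(n+1)t/2$ is the number $s$ of Lemma \ref{lem:pair}.

Define $\psi=0$ on $(c_{n-1},1]$, and
\[
\psi(u)=\frac2k-\frac{k-1}{n(n-1)}\qquad\text{for }u\in(c_{k-1},c_k],\quad 2\le k\le n-1.
\]
This function is nonincreasing on $(t,1]$ and takes values in $[0,1]$. We claim that, on $A\cap\{a=0\}$,
\begin{equation}\label{eq:cover}
\Big(\sum_{i=1}^n\psi(p_i)-1\Big)_++\frac{N(N-1)}{n(n-1)}\ge1.
\end{equation}
Indeed, $q_{(k)}\le c_k$ for some $k\ge2$, and so $N\ge k$. If $k=n$, the second term is one. If $k<n$, then $\sum_i\psi(p_i)\ge2-k(k-1)/\{n(n-1)\}$, and (\ref{eq:cover}) follows.

Write $\int_t^1\psi=tB_n/2$. With $j=n-k+1$, we have $c_k-c_{k-1}=tn/\{2j(j+1)\}$. Hence
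\[
B_n=2s_n-\frac1{n-1}\sum_{j=2}^{n-1}\frac{n-j}{j(j+1)}=2s_n-\frac12+\frac{L_n-1}{n-1}.
\]
The last term is the average of $1/2,\ldots,1/n$. It decreases in $n$ and is below $0.22$ at $n=10$. By (\ref{eq:sn}), $B_n\le1$ for $n\ge10$. The remaining values, rounded upward, are as follows.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
$n$&3&4&5&6&7&8&9\\
\hline
$B_n$&0.417&0.639&0.766&0.840&0.885&0.912&0.928\\
\hline
\end{tabular}
\end{center}
Thus Lemma \ref{lem:mark} applies with $\mu=1/2$ for every $n\ge3$. Together with Lemma \ref{lem:pair} and (\ref{eq:cover}), it gives $P(A,\,a=0)\le D/2+D/2$. By (\ref{eq:budget}), $P(A)\le nt=\beta$. \qed

\subsection{Proof of Theorem \ref{thm:limit}}

Let $I_1=[0,\alpha/3]$, $I_2=(\alpha/3,\alpha]$ and $I_3=(\alpha,1]$. Draw a triple of labels from the following distribution.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
Labels&113&123&222&233&333\\
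\hline
Probability&$\alpha/6$&$2\alpha/3$&$2\alpha/9$&$2\alpha/3$&$1-31\alpha/18$\\
\hline
\end{tabular}
\end{center}
Assign the labels to the three hypotheses in a uniformly random order. Given the labels, draw the p-values independently and uniformly from the corresponding intervals. The expected numbers of labels $1$ and $2$ are $\alpha$ and $2\alpha$, so each p-value is uniform. Hochberg's procedure makes a rejection exactly in the first three cases, whose total probability is $19\alpha/18$.

To verify Condition (O), fix $i$. Let $x_1\le x_2\le x_3$ and $y_1\le y_2\le y_3$ be the averages of the two functions $g_l$ over $I_1,I_2,I_3$. The function (\ref{eq:O}) equals a constant $e_r$ on $I_r$, and
\begin{align*}
e_1&=\tfrac16(x_1y_3+x_3y_1)+\tfrac13(x_2y_3+x_3y_2),\\
e_2&=\tfrac16(x_1y_3+x_3y_1)+\tfrac13(x_2y_2+x_3y_3).
\end{align*}
Thus $e_2-e_1=(x_3-x_2)(y_3-y_2)/3\ge0$.

Put $\delta=x_3y_3-(x_1y_3+x_3y_1)/2$. Then $e_2\le x_3y_3-\delta/3$, and
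\[
x_3y_3-x_1y_1=2\delta-(x_3-x_1)(y_3-y_1)\le2\delta.
\]
Given $p_i\in I_3$, the other two labels differ from $33$ with probability $13\alpha/\{18(1-\alpha)\}\le1/6$. Hence $e_3\ge x_3y_3-\delta/3\ge e_2$, and Condition (O) holds. \qed

\end{document}
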